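\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathsf{F}}
\newcommand{\nF}{n_{\F}}
\newcommand{\aF}{a_{\F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Jump}{\textsf{Jump}}
\newcommand{\Samp}{\textsf{Sample-Embedding}}
\newcommand{\Count}{\textsf{Count}}
\newcommand{\alg}[2]{\begin{center}\fbox{\parbox{0.94\linewidth}{#1
  \begin{enumerate}[itemsep=.2em,leftmargin=*]#2\end{enumerate}}}\end{center}}

\title{Approximately Counting and Sampling Hamiltonian Motifs\\ with a Single Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimating how often a small graph, or \emph{motif}, occurs in a large graph is a central problem in sublinear-time algorithms. Eden, Levi, Ron and Rubinfeld (STOC 2025) showed that the number $\nF$ of copies of a Hamiltonian motif $\F$ on $k$ vertices can be approximated in expected time $O^*(n/\nF^{1/k}+m^{k/2}/\nF)$, using degree, neighbor and pair queries. Their proof combines two samplers, one of them based on covering cycles by paths, with an edge-counting algorithm and a general search theorem.

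We give a short, self-contained proof of their theorem. One random walk samples all copies. At each move it tosses a fair coin, and either steps to a random neighbor or jumps to a vertex chosen according to degree. The probability of tracing a given copy is a product of $k$ binomials, and the analysis amounts to exhibiting one monomial of this product. The counting algorithm doubles its budget until the walk succeeds often enough, so it needs no prior estimate of $m$ or $\nF$. Stopped at its first success, the same algorithm samples a copy almost uniformly.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges, and let $\F$ be a small graph with $k$ vertices, called a \emph{motif}. The subgraphs of $G$ isomorphic to $\F$ are its \emph{copies}, and $\nF$ is their number. The goal is to estimate $\nF$, or to draw a nearly uniform copy, while inspecting little of $G$.

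In the \emph{standard model}~\cite{PR,KKR}, an algorithm may ask for (1) the degree of a vertex, (2) the $i$th neighbor of a vertex, and (3) whether two vertices are adjacent. The \emph{augmented model} also supplies uniformly random edges. With that extra power, a motif that has a Hamiltonian cycle can be approximately counted in time $O^*(m^{k/2}/\nF)$~\cite{AKK,FGP}.\footnote{As in~\cite{ELRR}, $O^*(\cdot)$ hides $\mathrm{poly}(1/\eps,\log n)$ factors and a factorial dependence on $k$.} In the standard model, the bound $O^*(n/\nF^{1/k}+m^{k/2}/\nF)$ was proved for triangles in~\cite{ELRS}, for cliques in~\cite{ERS}, and for all Hamiltonian motifs by Eden, Levi, Ron and Rubinfeld~\cite{ELRR}. Their proof is the only one we know of for the general statement. It is already simpler than the earlier proofs for cliques, but it still treats different kinds of copies by different procedures, and it must first be told roughly how large $m$ and $\nF$ are. This suggests the following question.

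\begin{center}
\emph{Can one procedure, knowing neither $m$ nor $\nF$, handle all copies alike?}
\end{center}

We show that it can. This gives a new proof of the main result of~\cite{ELRR} (Theorem~1 there), which we state with the hidden factors written out.

\begin{theorem}\label{thm:main}
There is an algorithm in the standard model that receives $n$, $\eps\in(0,1)$, $\delta\in(0,1/3]$ and a Hamiltonian motif $\F$ on $k$ vertices, and whose output lies in $(1\pm\eps)\nF$ with probability at least $1-\delta$. In expectation it makes
\[
O\left(\frac{n}{\nF^{1/k}}+k6^k\cdot\frac{m^{k/2}}{\nF}\right)\cdot\frac{k^4\log(n/\delta)}{\eps^2}
\]
queries. Its expected running time obeys the same bound, plus $O(k^2\cdot k!)$ for counting the automorphisms of $\F$.\footnote{The running-time bound of~\cite{ELRR} charges $O(k^2\cdot k!)$ to every sampling attempt. Here it is paid once. It is also noted in~\cite{ELRR} that the complexity can be bounded with high probability, and that the number of queries can be capped at $O(n+m)$. Appendix~\ref{app:ext} recovers both.} For $\delta=1/3$, both bounds are $O^*(n/\nF^{1/k}+m^{k/2}/\nF)$.
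\end{theorem}

\paragraph{Almost uniform sampling.}
The same algorithm yields the sampling result of~\cite{ELRR} (Theorem~2 there). That result relies on a preprocessing phase, which may fail. The version below needs no such phase.

\begin{theorem}\label{thm:sample}
There is an algorithm in the standard model that receives $n$, $\eps\in(0,1)$ and a Hamiltonian motif $\F$ on $k$ vertices with $\nF>0$, and outputs each copy of $\F$ with probability in $(1\pm\eps)/\nF$. It uses $O^*(n/\nF^{1/k}+m^{k/2}/\nF)$ queries and time in expectation.
\end{theorem}

\subsection{Attempted samplers and the earlier proof}

We keep the framework of~\cite{ELRR}. An \emph{attempted sampler} is a cheap procedure that usually fails, but returns each copy with nearly the same known probability. Its success rate therefore reveals $\nF$.

In~\cite{ELRR}, vertices are low, medium or high, according to the degree thresholds $\nF^{1/k}$ and $\sqrt m$. One sampler finds the copies whose vertices are all low. A second finds the rest by choosing a sequence of lengths, sampling degree-constrained paths of those lengths, and joining them into a cycle. A copy can arise in many ways, so this sampler must count the Hamiltonian cycles of the copy, the length sequences fitting each cycle, and the path covers for each sequence. A weighted mixture of the two samplers gives a counting algorithm that takes estimates of $m$ and $\nF$ as advice. The advice is then removed by two outside results: the edge estimator of Goldreich and Ron~\cite{GR}, and the search theorem of Eden, Ron and Seshadhri~\cite[Theorem~18]{ERS}.

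The proof below has one sampler and no path covers, and it uses neither outside result.

\subsection{One attempted sampler for all copies}

We start from a known tool~\cite{ERS,EMR}. After drawing about $n/\gamma$ uniform vertices, one can \emph{jump}: in constant time, one reaches each vertex $v$ of degree $d(v)>\gamma$ with probability about $d(v)/\theta^2$. Here $\theta$ is a known number, which for now may be thought of as $\sqrt{2m}$.

Our walk tosses a fair coin before every move, and either steps to a uniform neighbor or jumps. Suppose that $v_{i-1}$ and $v_i$ are adjacent and $d(v_i)>\gamma$, and put $x_j=d(v_j)/\theta$. The walk moves from $v_{i-1}$ to $v_i$ with probability about
\[
\frac{1}{2\theta}\left(\frac1{x_{i-1}}+x_i\right).
\]
A large degree makes it hard to leave a vertex along a prescribed edge, but it makes the vertex easier to reach by the same factor. Along a path each vertex is entered once and left at most once, so the gain covers the loss. This lets us show that every $k$-vertex path that begins at its vertex of largest degree is traced with probability at least about $(2\theta)^{-k}$. The probability can be read off from the degrees, so one rejection step makes it nearly the same for all such paths.

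The Hamiltonian cycle is used only to ensure that, whichever vertex of a copy has the largest degree, some path through the whole copy begins there.

\subsection{From attempted sampling to approximate counting}

The sampler is nearly uniform whether or not its parameters suit the graph. Unsuitable parameters only make success rare. We can therefore derive them from the amount of work we are prepared to do. With budget $s$, we put $\gamma=n/s$, draw about $s$ vertices, compute $\theta$ from their degrees, and make about $s$ attempts. If many attempts succeed, then their number is concentrated and we output the resulting estimate. Otherwise we double $s$. The quantities $m$ and $\nF$ appear only in the analysis.

\subsection{Related Work}

\paragraph{Sublinear counting and sampling.}
The closest work is~\cite{ELRR}. Besides its framework, we owe to it the idea of reaching the high-degree vertices of a cycle through a vertex sample and the others through neighbor queries. The monomial chosen in Lemma~\ref{lem:weight} corresponds to one of its path covers. What is new is that the algorithm never chooses or counts covers, since independent coin tosses turn the sum over all ways of tracing a path into a product. The jump procedure comes from~\cite{ERS,EMR} and is also used in~\cite{ELRR}; we include its short proof. Rescaling by the degree sum of a vertex sample appears in~\cite{ELRS}. The degree order is used to give each copy a unique description in~\cite{AKK,FGP}, and cycles are enumerated from their vertex of largest degree in~\cite{CKM}.

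\paragraph{Random walks and rejection.}
Walks that mix local steps with global jumps are familiar from PageRank~\cite{BP}. Growing a random subgraph and correcting for the probability of having grown it is a standard method in graphlet sampling~\cite{PSS,Bre}.

\paragraph{Stopping rules.}
Sampling until a prescribed number of successes is a classical way to estimate an unknown mean; see Dagum, Karp, Luby and Ross~\cite{DKLR}. Eden and Seshadhri~\cite{ES} present a doubling scheme that avoids the overhead of parameter search when estimating the average degree.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains the complete proofs of both theorems. Appendix~\ref{app:ext} gives three small extensions.

\section{Preliminaries}\label{sec:prelim}

We write $a\in(1\pm\eta)^jb$ for $(1-\eta)^jb\le a\le(1+\eta)^jb$. The graph $G$ is simple and $V=\{1,\dots,n\}$. We assume $k\le n$, since otherwise $\nF=0$. For a multiset $S$ of vertices, $d_S(v)$ is the number of entries of $S$ adjacent to $v$. We order the vertices by degree, breaking ties by label, and the word \emph{largest} refers to this order.

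Queries, arithmetic operations and elementary random choices have unit cost. By the alias method~\cite{Wal,Vos}, a distribution on $q$ points can be sampled in constant time after $O(q)$ preparation. (Binary search in prefix sums would also do, at the cost of a logarithmic factor in time.)

Name the vertices of $\F$ by the residues in $\mathbb Z_k$ along a Hamiltonian cycle, so that $i$ is adjacent to $i+1$ for every $i$.

\begin{definition}[Embeddings]
An \textsf{embedding} is an injective map $\varphi:\mathbb Z_k\to V$ that sends every edge of $\F$ to an edge of $G$. We let $N$ be the number of embeddings.
\end{definition}

Each copy is the image of exactly $\aF$ embeddings, where $\aF$ is the number of automorphisms of $\F$. Hence $\nF\le\aF\nF=N\le n^k$. Trying all permutations finds $\aF$ in time $O(k^2\cdot k!)$.

Throughout, we set
\[
\eta=\frac{\eps}{4k}
\qquad\text{and}\qquad
\ell=\left\lceil\frac{3}{\eta^2}\ln\frac{4n^3}{\delta}\right\rceil.
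\]
If $X$ is a sum of independent $\{0,1\}$ variables and $\mu=\Ex[X]$, the Chernoff--Bernstein inequality states that $\Pr[|X-\mu|>t]\le2\exp(-t^2/(2\mu+2t/3))$ for $t>0$. In particular,
\begin{equation}\label{eq:chernoff}
\Pr\big[\,|X-\mu|>\eta\max\{\mu,\ell\}\,\big]\le2e^{-\eta^2\ell/3}\le\frac{\delta}{2n^3}.
\end{equation}

\section{Counting and sampling Hamiltonian motifs}\label{sec:main}

\subsection{Sampling vertices by degree}

Let $s\ge1$ be an integer, the \emph{budget}, and let $S$ be a multiset of $s\ell$ vertices. Define
\[
\gamma=\frac ns,\qquad
M=\frac{n}{|S|}\sum_{u\in S}d(u),\qquad
\theta=\max\left\{\sqrt M,\ (n\gamma^{k-1})^{1/k}\right\}.
\]
Since $\gamma\le n$, we have $\theta\ge\gamma$. Put $x(v)=d(v)/\theta$. Let $y(v)=x(v)$ if $d(v)>\gamma$, and $y(v)=0$ otherwise.

\begin{definition}[Typical multisets]
The multiset $S$ is \textsf{typical} if $d_S(v)\in(1\pm\eta)|S|d(v)/n$ whenever $d(v)>\gamma$.
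\end{definition}

\alg{\textbf{\Jump}$(S)$}{
\item Pick each entry $u$ of $S$ with probability $\frac{n\,d(u)}{|S|\theta^2}$. With the remaining probability $1-M/\theta^2$, fail.
\item Let $v$ be a uniform neighbor of $u$. Return $v$ if $d(v)>\gamma$, and fail otherwise.
}

\begin{lemma}[Jumps]\label{lem:jump}
A multiset $S$ of $s\ell$ independent uniform vertices is typical with probability at least $1-\delta/(2n^2)$. If $S$ is typical, then \Jump$(S)$ returns each vertex $v$ with probability in $(1\pm\eta)\,y(v)/\theta$.
\end{lemma}

\begin{proof}
If $d(v)>\gamma$, then $d_S(v)$ is binomial with mean $s\ell\,d(v)/n>\ell$. The first claim follows from~\eqref{eq:chernoff} and a union bound. Such a vertex is returned with probability $n\,d_S(v)/(|S|\theta^2)$, which lies in $(1\pm\eta)d(v)/\theta^2$ when $S$ is typical. No other vertex is ever returned.
\end{proof}

\subsection{Sampling embeddings}

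\begin{definition}[Weight of a sequence]
For non-isolated vertices $v_1,\dots,v_k$, write $x_i=x(v_i)$ and $y_i=y(v_i)$, and put $x_0=n/\theta$. The \textsf{weight} of the sequence is
\[
W(v_1,\dots,v_k)=\prod_{i=1}^k\left(\frac1{x_{i-1}}+y_i\right).
\]
\end{definition}

\begin{lemma}[Weight bound]\label{lem:weight}
If $d(v_1)\ge d(v_i)$ for all $i$, then $W(v_1,\dots,v_k)\ge1$.
\end{lemma}

\begin{proof}
It suffices to choose one term from each factor so that the product of the chosen terms is at least $1$. If $d(v_1)\le\gamma$, always choose the first term. The product is at least $\theta^k/(n\gamma^{k-1})\ge1$.

If $d(v_1)>\gamma$, choose $y_i$ when $i=1$ or $x_i>1$, and choose $1/x_{i-1}$ otherwise. Each chosen $y_i$ equals $x_i$, because $d(v_1)>\gamma$ and $\theta\ge\gamma$. So the product is a monomial in $x_1,\dots,x_k$, in which each variable occurs at most once in the denominator. Every $x_i>1$ occurs in the numerator, so its exponent is nonnegative. An $x_i\le1$ occurs in the numerator only if $i=1$. In that case $x_2\le x_1\le1$, and the term $1/x_1$ chosen from the second factor cancels it. So every $x_i\le1$ has a nonpositive exponent, and the monomial is at least $1$.
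\end{proof}

By Lemma~\ref{lem:weight}, the last step of the following procedure is well defined for every $S$.

\alg{\textbf{\Samp}$(S)$}{
\item For $i=1,\dots,k$, toss a fair coin.\\
\emph{Heads:} let $v_i$ be a uniform neighbor of $v_{i-1}$ (for $i=1$, a uniform vertex of $G$).\\
\emph{Tails:} let $v_i$ be the output of \Jump$(S)$.\\
If the chosen move produces no vertex, fail.
\item Pick $r\in\mathbb Z_k$ uniformly, and set $\varphi(r+i)=v_i$ for $i=1,\dots,k$. Fail unless $\varphi$ is an embedding and $v_1$ is the largest of $v_1,\dots,v_k$.
\item Return $\varphi$ with probability $1/W(v_1,\dots,v_k)$, and fail otherwise.
}

\begin{lemma}[Near uniformity]\label{lem:embed}
Let $B=k(2\theta)^k$. If $S$ is typical, then \Samp$(S)$ returns each embedding with probability in $(1\pm\eta)^k/B$. For every $S$, after $O(|S|)$ queries and time for preparation, each call takes $O(k^2)$ queries and time.
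\end{lemma}

\begin{proof}
Fix an embedding $\varphi$. Exactly one value of $r$ can produce it, namely the one for which $\varphi(r+1)$ is the largest vertex of the image. The walk must then visit $u_i=\varphi(r+i)$ for $i=1,\dots,k$. Let $x_i,y_i$ refer to this sequence, which is a path in $G$.

Suppose the walk has followed the path for $i-1$ moves. On heads it reaches $u_i$ with probability $1/(\theta x_{i-1})$, which is $1/n$ for $i=1$ and $1/d(u_{i-1})$ for $i>1$. On tails it does so with probability in $(1\pm\eta)y_i/\theta$, by Lemma~\ref{lem:jump}. The probability of returning $\varphi$ therefore lies in
\[
\frac1k\cdot(1\pm\eta)^k\prod_{i=1}^k\left[\frac1{2\theta}\left(\frac1{x_{i-1}}+y_i\right)\right]\cdot\frac1{W(u_1,\dots,u_k)}
=\frac{(1\pm\eta)^k}{k(2\theta)^k}.
\]
The preparation consists of querying the degrees in $S$ and building an alias table. A call then makes at most $k$ moves and checks at most $\binom k2$ pairs.
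\end{proof}

\subsection{The counting algorithm}

\alg{\textbf{\Count}$(n,\F,\eps,\delta)$\\[.3em]
For $s=1,2,4,\dots$, perform the following \emph{round}.}{
\item If $s>n^k$, compute $N$ by checking all $n^k$ maps, and return $N/\aF$.
\item Draw a fresh multiset $S$ of $s\ell$ independent uniform vertices. Compute $\theta$ and $B=k(2\theta)^k$.
\item Call \Samp$(S)$ independently $s\ell$ times, and let $X$ be the number of successes.
\item If $X\ge2\ell$, return $XB/(s\ell\aF)$.
}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $N=0$, the output is $0$ and the complexity bound is vacuous, so assume $N>0$. At most $k\log_2n+1\le n^2$ rounds have $s\le n^k$. For the analysis, imagine that all of them are performed, independently. In such a round let $\mu=\Ex[X\mid S]$. Call the round \emph{good} if $S$ is typical and $|X-\mu|\le\eta\max\{\mu,\ell\}$. By Lemma~\ref{lem:jump} and~\eqref{eq:chernoff}, a round is good with probability at least $1-\delta/n^2$. By Lemma~\ref{lem:embed}, in a good round
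\begin{equation}\label{eq:mean}
\mu\in(1\pm\eta)^k\cdot\frac{s\ell N}{B}.
\end{equation}

\emph{Correctness.} With probability at least $1-\delta$ all rounds are good. A good round with $\mu<\ell$ has $X<2\ell$. So if a good round returns a value, then $\mu\ge\ell$, and hence $X\in(1\pm\eta)\mu$. By~\eqref{eq:mean}, the value lies in $(1\pm\eta)^{k+1}\nF$. This is within $(1\pm\eps)\nF$, since $(k+1)\eta\le\eps/2$. A value returned in Step~1 is exact.

\emph{Complexity.} We claim that a round halts with probability at least $2/3$ whenever
\[
s\ \ge\ s^*:=\frac{6n}{N^{1/k}}+\frac{4k\,6^km^{k/2}}{N}.
\]
This is clear if $s>n^k$. Otherwise, since $\Ex[M]=2m$, Markov's inequality shows that the round is good and has $M\le9m$ with probability at least $1-2/9-\delta/n^2\ge2/3$. In that event, using $4k\le3^k$,
\[
4B\le\max\left\{4k\,6^km^{k/2},\ \frac{(6n)^k}{s^{k-1}}\right\}\le sN.
\]
Now~\eqref{eq:mean} gives $\mu\ge4\ell(1-k\eta)\ge3\ell$. Hence $X\ge(1-\eta)\mu\ge2\ell$, which proves the claim.

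Let $s_0$ be the least power of two with $s_0\ge s^*$. As $s^*\ge1$, we have $s_0\le2s^*$. The budgets below $s_0$ sum to less than $s_0$, and budget $2^js_0$ is reached with probability at most $3^{-j}$. The expected sum of the budgets used is thus at most
\[
s_0+s_0\sum_{j\ge0}(2/3)^j=4s_0\le8s^*.
\]
Any round with budget $s$, including the exhaustive one, costs $O(k^2\ell s)$ queries and time. The expected cost is therefore $O(k^2\ell s^*)$, plus the time to compute $\aF$. Substituting $\ell=O(k^2\eps^{-2}\log(n/\delta))$ and using $N\ge\nF$ gives the stated bound.
\end{proof}

\subsection{Sampling copies almost uniformly}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Run \Count\ with $\delta=\eps/(5n^k)$. As soon as a call to \Samp\ succeeds, stop and output the corresponding copy. If the exhaustive round is reached first, output the copy given by a uniformly chosen embedding. The complexity bound follows from Theorem~\ref{thm:main}.

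With probability at least $1-\delta$, the multisets of all rounds are typical. Fix such multisets, and condition also on which call is the first to succeed, or on none succeeding. The calls are independent. So by Lemma~\ref{lem:embed}, the probabilities of any two copies differ by a factor of at most
\[
\left(\frac{1+\eta}{1-\eta}\right)^k\le(1-\eta)^{-2k}\le(1-\eps/4)^{-2}\le1+\frac{7\eps}9,
\]
where the last step is convexity on $[0,1]$. Hence, given that all multisets are typical, each copy has probability in $(1\pm7\eps/9)/\nF$. Removing this condition changes each probability by at most $\delta\le\eps/(5\nF)$, and $7/9+1/5<1$.
\end{proof}

\appendix

\section{Extensions}\label{app:ext}

\paragraph{Complexity with high probability.}
Let $R=\lceil\ln(1/\delta)\rceil$. Replace $\delta$ by $\delta/R$ in the definition of $\ell$, and perform $R$ independent rounds at each budget. All rounds are still good with probability at least $1-\delta$, so correctness is unchanged. The algorithm continues past budget $s_0$ with probability at most $3^{-R}\le\delta$. Hence, with probability at least $1-\delta$, its cost is $O(R)$ times the bound of Theorem~\ref{thm:main}.

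\paragraph{At most $O(n+m)$ queries.}
Once the algorithm has made $n$ queries, read all degrees, which reveals $m$. Once it has made $n+m$ queries, read and sort all adjacency lists, and answer each later query from memory in $O(\log n)$ time. Each of these two readings uses at most twice as many queries as were made before it. So the number of queries grows by at most a constant factor and is always $O(n+m)$, while the running time grows by a factor of $O(\log n)$.

\paragraph{Some motifs without a Hamiltonian cycle.}
Suppose only that $k\ge2$ and that every vertex $r$ of $\F$ is the first vertex of some Hamiltonian path $P_r$. Such paths can be found while enumerating permutations for $\aF$. In Step~2 of \Samp, let $\varphi$ send the $i$th vertex of $P_r$ to $v_i$. Each embedding again arises from exactly one $r$ and one path in $G$, and this is all that the proof of Lemma~\ref{lem:embed} uses. Both theorems therefore hold for these motifs, which include the single edge and the Petersen graph.

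\end{document}
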